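# Hadronic vacuum polarization in a finite volume to three loops in chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite size of the simulation box is an important systematic effect in lattice calculations of hadronic vacuum polarization. In two-flavor chiral perturbation theory it is known to two loops, while the recent three-loop results hold only in infinite volume. Here we derive the three-loop correction for a periodic box $L^3\times T$, keeping all windings of the pions. The renormalized result is a polynomial in one-loop lattice sums plus a single position-space integral. It involves two combinations of low-energy constants, $l_3$ and $l_1+2l_2$, that are absent from the subtracted infinite-volume amplitude. It is independent of the contact term $c_{56}$.

## 1 Introduction

Lattice determinations of the hadronic vacuum polarization (HVP) contribution to the muon $g-2$ must be corrected for finite-volume effects (FVEs). These effects come mainly from pions that travel around the box, so they can be calculated in chiral perturbation theory (ChPT).

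Lellouch, Lupo, Sjö, Szabo and Vanhove [1] computed HVP to three loops (N³LO) in infinite volume, as a first step toward the FVEs at that order. Their elliptic master integrals were evaluated in ref. [2], and Bijnens [3] has confirmed the amplitude and added the scalar correlators. In a finite volume, ChPT results exist at one loop [4] and two loops [5–7]. Ref. [8] argued that higher orders are well defined but did not calculate them. Other approaches express the one-wrapped-pion terms through the Compton amplitude [9], or describe the elastic two-pion levels [10]. To our knowledge, the complete three-loop FVE has not been obtained.

Here we derive it. The result, eqs. (5.1)–(5.6), holds for any $L$ and $T$ in the $p$-regime. It includes four-pion intermediate states and configurations with several wrapped pions. Together with ref. [1], it gives the three-loop HVP in the box that a simulation uses.

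The reduction to master integrals in ref. [1] relies on Lorentz invariance, which the box breaks. We instead work with vacuum diagrams in a background photon field, of which only the "basketball" does not factorize. Its position-space treatment follows the three-loop free-energy calculations of refs. [11, 12]. The split of background propagators into singular and regular parts is the method of refs. [13, 14]. The new step is to carry this out at second order in the photon field, with all finite terms.

Section 2 sets up the calculation. Sections 3 and 4 treat the loop integrals, with the short-distance algebra in appendix A. Section 5 presents the results. Appendix B gives a convergent form of the basketball, and appendix C contains two checks of finite terms.

## 2 Theoretical background

We work on the Euclidean torus $L^3\times T$, with the unit of charge absorbed into the photon field

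$$A_\mu=u_\mu\big(A_+e^{iq\cdot x}+A_-e^{-iq\cdot x}\big),\qquad q=(Q,\vec 0),\quad Q\in 2\pi\mathbb Z/T .$$

Here $u$ is the unit vector in direction 1. We define $\mathcal P(Q)$ as the coefficient of $L^3T A_+A_-$ in $-\log Z[A]$. Up to its sign and contact terms, it is the Fourier transform of the correlator used in the time-momentum representation [15]. In infinite volume $\mathcal P=\frac12Q^2\Pi_T$, with $\Pi_T$ normalized as in the results of ref. [1].

The kernel of that representation annihilates terms $a+bQ^2$. For $T=\infty$, for example, the subtracted HVP is

$$\hat\Pi(Q^2)=\frac{\partial\mathcal P}{\partial Q^2}\Big|_{0}-\frac{\mathcal P(Q)-\mathcal P(0)}{Q^2}. \tag{2.1}$$

We therefore write $\doteq$ for equality up to two kinds of terms, neither of which contributes to the FVE:

- $a+bQ^2$, where $a$ and $b$ may depend on the volume;
- polynomials in $Q^2$ that do not depend on the volume.

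### 2.1 The ChPT Lagrangian

We use the O(4) form of ref. [16], with $U=(\sqrt{1-\Phi/F^2},\vec\pi/F)$ and $\Phi=\vec\pi^{\,2}=2|\phi|^2+\pi_0^2$. Until section 5, $M$ and $F$ are the lowest-order parameters. Let $D=\partial-iA$ on $\phi$, and let $K=M^2-D^2$. Then

$$\mathcal L_{\rm LO}=\tfrac12\vec\pi\cdot K\vec\pi+\frac{\Phi K\Phi}{8F^2}+\frac{\Phi^2K\Phi}{16F^4}+\dots, \tag{2.2}$$

$$\mathcal L_{\rm NLO}=\frac{l_3M^4\Phi-l_6Q^2A\cdot\mathcal J}{F^2}-\frac{l_1(D_\mu\vec\pi\cdot D_\mu\vec\pi)^2+l_2(D_\mu\vec\pi\cdot D_\nu\vec\pi)^2}{F^4}+\dots, \tag{2.3}$$

with the current $\mathcal J_\mu=-i[\phi^*D_\mu\phi-(D_\mu\phi)^*\phi]$. The $l_4$ vertex vanishes for these sources. We have dropped terms $F_{\mu\nu}^2|\phi|^2$, including the $l_5$ vertex, because they give $Q^2$ times a constant.

The NNLO Lagrangian enters through its part quadratic in the pions, inserted in one loop, so the free field equations apply. Gauge invariance and dimension counting then leave a mass term, two form-factor terms, and terms with two field strengths. Of the last, only $(\partial F)^2\pi^2$ gives more than $Q^2$ times a constant. In terms of the tadpole $g$ and the one-loop polarization $\omega$ of section 3.2, the contribution to $F^4\mathcal P$ is

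$$\mathcal P_r=r_MM^6\omega'+2\big(r_{V2}Q^2-r_{V1}M^2\big)Q^2\omega+\big(16c_{50}-4r_{V2}\big)Q^4g. \tag{2.4}$$

A prime denotes $\partial/\partial M^2$. The low-energy constants (LECs) $r_M$ and $r_{Vi}$ are those of the two-loop pion mass and form factor [17]. The last coefficient is read off from the term $8tL_\pi(r_{V2}^q-4c_{50}^q)$ in $\bar\Pi_c$ of ref. [1].

The N³LO Lagrangian gives volume-independent polynomials. The isoscalar current gives only terms of the two discarded kinds, because the anomaly first contributes one order higher [3].

### 2.2 Renormalization

Let $\eta=d-4$, $\nu=d-2$ and $\pi_{16}=1/16\pi^2$. In the standard ChPT scheme,

$$l_i=\kappa\Big(l_i^q+\frac{\gamma_i}{\eta}\Big),\qquad \kappa=\pi_{16}(c\mu)^\eta,\qquad \log c=-\tfrac12(\log4\pi-\gamma_E+1),$$

with $(\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_6)=(\frac13,\frac23,-\frac12,2,-\frac13)$. The NNLO constants are $\kappa^2$ times a renormalized constant plus pure poles [14]. We abbreviate $l_{21}=l_2^q-2l_1^q$.

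### 2.3 Mass and decay constant

With $\ell=\log(M^2/\mu^2)$ and $\xi_0=\pi_{16}M^2/F^2$, the infinite-volume relations are [16–18]

$$\begin{aligned}\frac{M_\pi^2}{M^2}={}&1+\xi_0\big(2l_3^q+\tfrac12\ell\big)+\xi_0^2\Big[r_M^q+l_1^q+2l_2^q+l_3^q+\tfrac{163}{96}\\&-\big(14l_1^q+8l_2^q+3l_3^q+\tfrac{49}{12}\big)\ell+\tfrac{17}{8}\ell^2\Big],\qquad \frac{F_\pi}{F}=1+\xi_0(l_4^q-\ell).\end{aligned}\tag{2.5}$$

## 3 Loop integral overview

### 3.1 Definitions

Let $G$ be the free periodic propagator. Let $P(x,y)=\langle\phi(x)\phi^*(y)\rangle$ be the propagator in the background, and $\bar P(x,y)=P(y,x)$. With $z=x-y$, $r=|z|$ and $w=q\cdot z/2$, we write

$$P=G(z)+i\sum_\pm A_\pm e^{\pm iq\cdot(x+y)/2}X(z)+A_+A_-Y(z)+\dots$$

Terms in $A_\pm^2$ are never needed. With $\tilde G(k)=1/(k^2+M^2)$, the Fourier transforms are

$$i\tilde X=2k_1\tilde G(k+\tfrac q2)\tilde G(k-\tfrac q2),\qquad \tilde Y=\tilde G(k)^2\big\{4k_1^2[\tilde G(k+q)+\tilde G(k-q)]-2\big\}.$$

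One Feynman parameter and Poisson summation over the periods $n$ of the torus give

$$G=\sum_nG_0(z+n;M),\qquad X=\sum_ne^{iq\cdot n/2}X_0(z+n),\qquad Y=\sum_nY_0(z+n).$$

In four dimensions, with $m_s^2=M^2+s(1-s)Q^2$ and modified Bessel functions $K_j$,

$$\begin{aligned}G_0(z;m)&=\frac{mK_1(mr)}{4\pi^2r},\qquad X_0=z_1\int_0^1ds\,\cos[(2s-1)w]\,G_0(z;m_s),\\ Y_0&=2\int_0^1ds\,(1-s)\cos(2sw)\Big[\frac{K_0(m_sr)}{4\pi^2}-z_1^2G_0(z;m_s)\Big]-\frac{K_0(Mr)}{4\pi^2}.\end{aligned}\tag{3.1}$$

The derivative $D^x_\mu P$ has the same expansion as $P$, with $G$, $X$ and $Y$ replaced by $\partial_\mu G$ and

$$V_\mu=(\partial_\mu+\tfrac i2q_\mu)X-u_\mu e^{iw}G,\qquad W_\mu=\partial_\mu Y+2u_\mu X\cos w. \tag{3.2}$$

In the $A_-$ term, $V_\mu$ is complex conjugated.

### 3.2 One-loop sums

Define

$$g=G(0),\qquad g_{\mu\nu}=-\partial_\mu\partial_\nu G(0),\qquad \omega=2g-2\partial_1X(0).$$

The function $\omega$ is the one-loop value of $\mathcal P$, and the induced current is $j_\mu=-\omega A_\mu$. At coincident points,

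$$\begin{gathered}P=g_+\equiv g+A_+A_-\omega',\qquad D^x_\mu P=\tfrac i2j_\mu,\\ D^x_\mu D^y_\nu P=g_{\mu\nu}+\tfrac i4(\omega-2g)F_{\mu\nu}+A_+A_-\omega_{\mu\nu}.\end{gathered}\tag{3.3}$$

The term in $F_{\mu\nu}$ follows from the curl of $j_\mu$. The last term defines the symmetric tensor $\omega_{\mu\nu}$. The field equation gives $g_{\mu\mu}=-M^2g$ and $\omega_{\mu\mu}=-M^2\omega'$.

The traceless part $\hat g_{\mu\nu}$ of $g_{\mu\nu}$ is finite and vanishes in infinite volume. It enters through $\Upsilon=\hat g_{\mu\nu}\omega_{\mu\nu}$. Adding a multiple of $|\partial_0\phi|^2$ to the Lagrangian is equivalent to rescaling time. Hence $\omega_{00}=-\frac12\partial_T(T\omega)$, with the derivative taken at fixed $QT$. Cubic symmetry then gives $\Upsilon\doteq\frac13\hat g_{00}(4\omega_{00}+M^2\omega')$.

We separate the poles by writing

$$g=\kappa\Big(\bar g+\frac{2M^2}{\eta}\Big),\qquad \omega=\kappa\Big(\bar\omega-\frac{2Q^2}{3\eta}\Big),\qquad \Upsilon\doteq\kappa^2\bar\Upsilon. \tag{3.4}$$

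At $d=4$, with all sums over $n\ne0$,

$$\begin{aligned}\bar g&=M^2\ell+\Delta,\qquad \Delta=4\sum_n\frac{MK_1(M|n|)}{|n|},\\ \bar\omega&=2\Delta-Q^2\int_0^1ds\,(1-2s)^2\Big(\log\frac{m_s^2}{\mu^2}+1\Big)\\&\quad-8\sum_n\int_0^1ds\,\cos(sQn_0)\Big[\frac{m_sK_1(m_s|n|)}{|n|}-\frac{n_1^2m_s^2K_2(m_s|n|)}{n^2}\Big],\\ \bar\Upsilon&=\tfrac13\big[M^2\bar\omega'-2\partial_T(T\bar\omega)\big]\sum_n(n^2-4n_0^2)\frac{M^3K_3(M|n|)}{|n|^3}.\end{aligned}\tag{3.5}$$

Mass derivatives are taken at fixed $\mu$. For $T=\infty$, $\partial_T(T\bar\omega)=\bar\omega-Q\partial_Q\bar\omega$.

### 3.3 The three-loop integral

The only non-factorizable quantity is the integral over the torus of

$$\begin{aligned}\mathcal I={}&4(\partial G)^2\,\partial G\cdot W+4\,\mathrm{Re}\big[(\partial G\cdot V)^2\big]+M^2G^2\big(\partial G\cdot W+|V|^2\big)\\&+M^2\big[(\partial G)^2+\tfrac12M^2G^2\big]\big(GY+X^2\big).\end{aligned}\tag{3.6}$$

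It is singular only at $z=0$. In four dimensions, its integral over $r>\rho$ has a small-$\rho$ expansion in powers of $\rho^2$ and of $\log(\rho/r_0)$. The Hadamard finite part, written Pf, is the constant term of that expansion. We define

$$\mathcal B=(16\pi^2)^3\;\mathrm{Pf}\!\int d^4z\;\mathcal I,\qquad r_0=\frac{2e^{1/2-\gamma_E}}{\mu}. \tag{3.7}$$

Appendix B rewrites this in terms of convergent integrals.

## 4 Loop integral details

At order $1/F^4$ there are five classes of vacuum diagram:

- a loop with two quadratic insertions;
- the sextic vertex;
- the NLO quartic vertices;
- the NNLO insertion (2.4);
- the basketball, in which four lines join two quartic vertices.

In extracting the coefficient of $A_+A_-$, we have $j^2\to2\omega^2$ and $A\cdot j\to-2\omega$. Throughout, $\delta^d(0)=0$.

### 4.1 Factorizable diagrams

Let $g_a=(g_+,g_+,g)$ be the tadpoles of the three pions, and let $t_k=\sum_ag_a^k$. Contracting one pair of fields in the quartic vertex, and adding the quadratic NLO vertices, gives the insertion

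$$\frac1{F^2}\Big[\tfrac12\sum_a\pi_a(g_aK+m_a)\pi_a-fA\cdot\mathcal J\Big],$$

where

$$m_a=\tfrac12M^2(t_1-2g_a)+2l_3M^4,\qquad f=l_6Q^2-\tfrac12\omega.$$

At $A=0$, all $m_a$ equal $m=\frac12M^2g+2l_3M^4$. Both $m$ and $f$ are finite, and we write $m=\kappa\bar m$ and $f=\kappa\bar f$. The figure-eight diagram and a single NLO insertion give the two-loop result

$$F^2\mathcal P^{(2)}\doteq m\omega'+2l_6Q^2\omega-\tfrac12\omega^2. \tag{4.1}$$

Now take two insertions. A factor $g_aK$ cancels a propagator, so it multiplies the expectation value of the other insertion by $-g_a/F^2$. Mass insertions act as mass derivatives, and two current insertions give $\omega-2g$. The contribution to $F^4\mathcal P$ is

$$f^2(\omega-2g)+2mf\omega'+\tfrac12m^2\omega''+\tfrac12M^2mg'\omega'-2fg\omega-\big(\tfrac32M^2g+4l_3M^4\big)g\omega'. \tag{4.2}$$

For the sextic vertex, eq. (3.3) gives $\langle\Phi^2K\Phi\rangle=M^2(t_1^3-2t_1t_2-8t_3)-20gj^2$. It therefore contributes

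$$-\tfrac{15}8M^2g^2\omega'-\tfrac52g\omega^2. \tag{4.3}$$

Wick's theorem and the second line of eq. (3.3) give the contribution of the NLO quartic vertices:

$$-4(3l_1+l_2)M^4g\omega'-8(l_1+2l_2)\Big(\frac{M^4}{d}g\omega'+\Upsilon\Big)+\tfrac12(l_2-2l_1)Q^2(\omega-2g)^2. \tag{4.4}$$

### 4.2 Reduction of the basketball

The vertices containing charged pions are $(|\phi|^2K|\phi|^2+|\phi|^2K\pi_0^2)/2F^2$. They contribute to $-F^4\log Z$ the amount

$$-\frac14\iint K_x(P\bar P)\,K_y(G^2)-\frac18\iint\mathcal T_x\mathcal T_y\,P_1\bar P_2P_3\bar P_4.$$

Here $\mathcal T=K^{12}+K^{14}$, and $K^{ij}$ acts on the product of lines $i$ and $j$.

For the first term we use

$$K_x(P\bar P)=-2D^xP\cdot D^x\bar P-M^2P\bar P+2g_+\delta^d(z),$$

and the same identity for $K_y(G^2)$. The delta functions add $-2M^2gg_+(g+g_+)-gj^2$ to the first integral, per unit volume.

For the second term, integration by parts at a vertex gives $\mathcal T=\Sigma-\tilde K$. Here $\Sigma$ is the sum of $K$ over the four single lines, and $\tilde K=K^{13}+M^2$. Under the integral we thus have $\mathcal T_x\mathcal T_y=\tilde K_x\tilde K_y+2\Sigma_x\mathcal T_y-\Sigma_x\Sigma_y$. By eq. (3.3), the three pieces are

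$$\begin{aligned}\tilde K_x\tilde K_y&\to4(D^xP)^2(D^y\bar P)^2+2gj^2\,\delta^d(z),\\ \Sigma_x\mathcal T_y&\to-(8M^2g_+^3+4gj^2)\,\delta^d(z),\\ \Sigma_x\Sigma_y&\to-(8M^2g_+^3+2gj^2)\,\delta^d(z).\end{aligned}$$

The $A_+A_-$ coefficients of the non-local products follow from eq. (3.2):

$$\begin{gathered}(D^xP)^2(D^y\bar P)^2\to4(\partial G)^2(\partial G\cdot W-|V|^2)+8\,\mathrm{Re}[(\partial G\cdot V)^2],\\ D^xP\cdot D^x\bar P\to2(\partial G\cdot W+|V|^2),\qquad P\bar P\to2(GY+X^2).\end{gathered}$$

The terms $(\partial G)^2|V|^2$ cancel between the two integrals, and the basketball contributes

$$\tfrac92M^2g^2\omega'+\tfrac32g\omega^2-\int d^dz\;\mathcal I. \tag{4.5}$$

In the sum of eqs. (4.2), (4.3) and (4.5), the terms $g\omega^2$ outside $f^2(\omega-2g)$ cancel. The explicit terms $M^2g^2\omega'$ add up to $\frac98M^2g^2\omega'$.

### 4.3 From $d$ dimensions to the finite part

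Near $z=0$, each of $G$, $X$ and $Y$ is the sum of a singular part, $r^{2-d}$ times a power series, and a regular power series. This follows from the Bessel series of the $n=0$ image, since all other images are analytic there. The two parts solve the field equations separately. The coincidence limits of section 3.2 are the Taylor coefficients of the regular parts.

The spherical mean of $\mathcal I$ is therefore a sum of powers $r^{2j-k\eta}$, where $k$ counts the singular factors. At fixed $j$, the sum over $k$ tends to $r^{2j}$ times a polynomial in $\log r$ as $\eta\to0$. We write the terms with $j=-2$ as

$$C^kf_k\,r^{-4-k\eta},\qquad C=\frac{\Gamma(d/2-1)}{4\pi^{d/2}}.$$

Only $k=2,3,4$ occur, because a single singular factor in $\mathcal I$ is $O(r^{1-d})$.

Now split the integral at $r=\rho$. The outer part has a four-dimensional limit. In the inner part, the terms with $j\ne-2$ give $\rho^{2j+4}$ times logarithms. For $j=-2$, the range from $r_0$ to $\rho$ gives a polynomial in $\log(\rho/r_0)$ with no constant term, and the range from $0$ to $r_0$ is elementary. The total does not depend on $\rho$, so we may keep its constant term. The unit sphere has area $1/(\nu C)$, and hence

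$$\int d^dz\;\mathcal I=\mathrm{Pf}\!\int d^4z\;\mathcal I-\sum_{k=2}^4\frac{(Cr_0^{-\eta})^{k-1}}{(k-1)\nu\eta}f_k+O(\eta). \tag{4.6}$$

Our choice of $r_0$ gives $Cr_0^{-\eta}=4\kappa E$, with $E=1+\pi^2\eta^2/48+O(\eta^3)$.

The coefficient $f_4$ is a volume-independent polynomial. Appendix A calculates $f_2$ and $f_3$, with the result

$$\begin{aligned}-\int d^dz\,\mathcal I\doteq{}&-\pi_{16}^3\mathcal B+\frac{\kappa E}{\eta}\Big[a_1M^2\omega^2+a_2Q^2\omega(\omega-4g)+a_3M^4g\omega'+a_4\Upsilon\Big]\\&+\frac{\kappa^2E^2}{\eta^2}\Big[b_1M^2Q^2\omega+b_2Q^4\omega+b_3Q^4g+b_4M^6\omega'\Big].\end{aligned}\tag{4.7}$$

The coefficients have the following expansions.

| | $a_1$ | $a_2$ | $a_3$ | $a_4$ | $b_1$ | $b_2$ | $b_3$ | $b_4$ |
|---|---|---|---|---|---|---|---|---|
| $\eta^0$ | $1$ | $\frac16$ | $3$ | $\frac{40}3$ | $\frac43$ | $\frac19$ | $-\frac29$ | $-3$ |
| $\eta^1$ | $\frac5{24}$ | $\frac1{72}$ | $0$ | $\frac{22}9$ | $-\frac23$ | $-\frac1{54}$ | $\frac{11}{54}$ | $-\frac{31}6$ |
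| $\eta^2$ | $-\frac{13}{288}$ | $-\frac{11}{864}$ | $0$ | not needed | $\frac{13}{144}$ | $\frac{17}{2592}$ | $\frac{23}{648}$ | $\frac{59}{288}$ |

After inserting eq. (3.4), the volume-dependent double poles of eq. (4.7) come in the combination $E-E^2/2=\frac12+O(\eta^4)$. We may therefore set $E=1$.

## 5 Results

We first state the amplitude, and then complete its derivation by removing the poles in section 5.2. The following checks have been carried out analytically.

- All poles multiplying products of volume-dependent functions cancel with the known $\gamma_i$.
- The remaining poles reproduce the known scale dependence of $r_M$, $r_{V1}$ and $r_{V2}$ [17].
- For $L,T\to\infty$, the terms containing NLO constants reproduce $\bar\Pi_l$ of ref. [1].
- The finite terms reproduce the two-loop constants of the pion mass and charge radius (appendix C).

We have not compared the LEC-independent part at infinite volume with the elliptic representation of refs. [1, 2].

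### 5.1 Expressions for the HVP

From here on $M=M_\pi$, also inside all the functions of section 3. With $x=\pi_{16}/F_\pi^2$ and $\bar f=l_6^qQ^2-\bar\omega/2$,

$$\frac{\mathcal P}{\pi_{16}}\doteq\bar\omega+x\mathcal P_2+x^2\mathcal P_3+O(x^3), \tag{5.1}$$

$$\mathcal P_2=\tfrac12M^2\Delta\bar\omega'+2l_6^qQ^2\bar\omega-\tfrac12\bar\omega^2. \tag{5.2}$$

The new three-loop term is

$$\boxed{\;\mathcal P_3=\mathcal P_\omega+\mathcal P_M+\mathcal P_c+2M^2(l_4^q-\ell)\,\mathcal P_2-\mathcal B\;} \tag{5.3}$$

The rescattering and anisotropy terms are

$$\begin{aligned}\mathcal P_\omega={}&\bar f^2(\bar\omega-2\bar g)+\big(\tfrac12l_{21}+\tfrac1{72}\big)Q^2\bar\omega(\bar\omega-4\bar g)-2l_6^qQ^2\bar g\bar\omega\\&+\tfrac5{24}M^2\bar\omega^2-\big(8l_1^q+16l_2^q-\tfrac{22}9\big)\bar\Upsilon.\end{aligned}\tag{5.4}$$

The mass-shift terms are

$$\begin{aligned}\mathcal P_M={}&\tfrac18M^4\Delta^2\bar\omega''+M^2\bar\omega'\Big[\Delta\bar f+\tfrac98\Delta^2+\tfrac14M^2\Delta\Delta'\\&+M^2\Delta\big(\tfrac94\ell+\tfrac{13}{12}-14l_1^q-8l_2^q-5l_3^q\big)-M^4\big(\tfrac34\ell^2-\tfrac{31}6\ell+\tfrac{275}{144}\big)\Big].\end{aligned}\tag{5.5}$$

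The terms containing NNLO constants are

$$\mathcal P_c=\big(\tfrac{109}{432}-2r_{V1}^q\big)M^2Q^2\bar\omega+\big(\tfrac{61}{2592}+2r_{V2}^q\big)Q^4\bar\omega+\big(\tfrac1{648}+16c_{50}^q-4r_{V2}^q\big)Q^4\bar g. \tag{5.6}$$

The finite-volume correction is eq. (5.1) minus its infinite-volume value. The latter is obtained by dropping the images $n\neq0$ and integrating $\mathcal I$ over $\mathbb R^4$.

### 5.2 N³LO renormalization

Add eqs. (2.4) and (4.2)–(4.5), and insert eqs. (4.7) and (3.4). Five products of volume-dependent functions carry simple poles, and each residue vanishes:

$$\begin{aligned}M^2\bar\omega^2&:\ -1+1,& Q^2\bar\omega^2&:\ -\tfrac16+\tfrac16,& Q^2\bar g\bar\omega&:\ \tfrac23-\tfrac23,\\ \bar\Upsilon&:\ -\tfrac{40}3+\tfrac{40}3,& M^4\bar g\bar\omega'&:\ -10+2+\tfrac92+\tfrac12+3.\end{aligned}$$

The remaining volume-dependent poles multiply the four structures of eq. (2.4). They are removed by

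$$\begin{aligned}r_M/\kappa^2&=r_M^q+\frac{17}{2\eta^2}+\frac{28l_1^q+16l_2^q+6l_3^q+\frac72}{\eta},& r_{V1}/\kappa^2&=r_{V1}^q-\frac{2l_{21}+\frac{19}{36}}{\eta},\\ r_{V2}/\kappa^2&=r_{V2}^q+\frac1{18\eta^2}+\frac{\frac13(l_{21}-l_6^q)+\frac1{54}}{\eta},& c_{50}/\kappa^2&=c_{50}^q+\frac1{36\eta^2}-\frac{\frac16l_6^q+\frac1{96}}{\eta}.\end{aligned}\tag{5.7}$$

These subtractions are minimal, so the renormalized constants are the standard ones. They imply

$$\mu\frac{dr_{V1}^q}{d\mu}=2l_{21}+\tfrac{19}{18},\qquad \mu\frac{dr_{V2}^q}{d\mu}=-\tfrac13(l_{21}-l_6^q)-\tfrac1{27}.$$

This is what the scale independence of eqs. (3.20) and (3.21) of ref. [17] requires. The running of $r_M^q$ likewise agrees with eq. (2.5).

Written with the lowest-order parameters, the finite remainder is

$$\begin{aligned}\frac{F^4\mathcal P^{(3)}}{\pi_{16}^3}\doteq{}&\mathcal P_\omega+\mathcal P_c-\mathcal B+\tfrac12\bar m^2\bar\omega''+\bar\omega'\Big[2\bar m\bar f+\tfrac12M^2\bar m\bar g'+\tfrac98M^2\bar g^2\\&-\big(14l_1^q+8l_2^q+4l_3^q-\tfrac56\big)M^4\bar g+\big(r_M^q+l_1^q+2l_2^q-\tfrac{61}{288}\big)M^6\Big].\end{aligned}\tag{5.8}$$

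It remains to pass to the physical parameters. Let $m_1=M^4(2l_3^q+\frac12\ell)$, so that $\bar m=m_1+\frac12M^2\Delta$. Let $m_2$ be $M^6$ times the two-loop bracket in eq. (2.5). Re-expanding $\bar\omega$ and eq. (4.1) around $M_\pi$ and $F_\pi$ gives eq. (5.2), and adds to eq. (5.8) the terms

$$(m_1m_1'-m_2)\bar\omega'+\tfrac12m_1^2\bar\omega''-m_1\big(\bar m'\bar\omega'+\bar m\bar\omega''+2\bar f\bar\omega'\big)+2M^2(l_4^q-\ell)\mathcal P_2.$$

The sum is eq. (5.3).

### 5.3 Dependence on the LECs

The three-loop FVE depends on eight constants:

$$l_2^q-2l_1^q,\quad l_4^q,\quad l_6^q,\quad l_1^q+2l_2^q,\quad l_3^q,\qquad r_{V1}^q,\quad r_{V2}^q,\quad c_{50}^q.$$

Ref. [1] anticipated six combinations from the form of the infinite-volume amplitude, one of them $2c_{50}^q-c_{56}^q$. The explicit calculation changes this in two ways.

First, $l_3^q$ and $l_1^q+2l_2^q$ appear. They multiply $\Delta\bar\omega'$ and $\bar\Upsilon$, which vanish in infinite volume. These terms describe the mass shift and the anisotropic propagation of a pion in the box. The same constants occur in the two-loop finite-volume pion mass [19].

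Second, $c_{56}^q$ does not appear, because its operator contains no pion field. The logarithm that multiplies it in ref. [1] comes from trading $F$ for $F_\pi$, which does not depend on the volume.

Finally, the term $16c_{50}^qQ^4\Delta$ is a polynomial in $Q$. The FVE of the correlator at nonzero time separation is therefore independent of $c_{50}^q$.

## 6 Conclusions and outlook

We have extended the three-loop HVP of two-flavor ChPT from infinite volume to a periodic box, in the kinematics of the time-momentum representation. The correction consists of the one-loop sums (3.5) and the single integral (3.7). No expansion in $e^{-M_\pi L}$ or $e^{-M_\pi T}$ has been made, and no N³LO constant is needed.

The result is analytic, and we have not evaluated it numerically. Inserting it into eq. (2.1) and integrating with the muon kernel would replace the geometric-series estimate of the N³LO correction in ref. [1] by a calculated value. According to ref. [8], this integral needs no additional counterterm at this order.

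## A Short-distance coefficients

Angle brackets denote spherical means in $d$ dimensions, and subscripts $S$ and $R$ denote singular and regular parts. We write $S=G_S$ and $R=G_R$.

### A.1 Gauge-invariant variables

We remove from $P$ the straight Wilson line between $y$ and $x$, which leaves $\mathcal I$ unchanged. With $\sigma(w)=\sin w/w$, this replaces $X$ and $Y$ by

$$\hat X=X-z_1\sigma G,\qquad \hat Y=Y+2z_1\sigma X-z_1^2\sigma^2G.$$

The vectors (3.2) become

$$\hat V_\mu=(\partial_\mu+\tfrac i2q_\mu)\hat X-\alpha_\mu G,\qquad \hat W_\mu=\partial_\mu\hat Y+2\hat X\,\mathrm{Re}\,\alpha_\mu,$$

where $\alpha_\mu=(u_\mu w-\frac12q_\mu z_1)(\partial_w\sigma+i\sigma)$. Since $z\cdot\alpha=0$, we have $z\cdot\hat V=(r\partial_r+iw)\hat X$ and $z\cdot\hat W=r\partial_r\hat Y$. The field equation $D^2P=M^2P$ gives

$$(\partial+\tfrac i2q)\cdot\hat V-\alpha\cdot\partial G=M^2\hat X,\qquad(\partial^2-M^2)\langle\hat Y\rangle=-2\,\mathrm{Re}\langle\alpha^*\!\cdot\hat V\rangle. \tag{A.1}$$

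Dimension counting limits what is needed. Each $f_k$ has mass dimension six. An explicit factor $R$ in $\mathcal I$ comes with a derivative or with $M^2$, so it costs dimension four. Also $\hat V_S=O(Q)$, while $\hat X_S$ and $\hat Y_S$ are $O(Q^2)$. Such a factor $R$ thus gives $Q^2$ times a constant, or exceeds dimension six, unless it multiplies $\hat Y_R$. In particular, $\hat Y_S$ is not needed.

### A.2 Expansions

Define

$$\psi_p=1+\frac{M^2r^2}{2p}+\frac{M^4r^4}{8p(p+2)}+\dots$$

The free propagator has

$$S=Cr^{2-d}\psi_{4-d},\qquad \partial_rS=-\nu Cr^{1-d}\psi_{2-d},\qquad R=g\psi_d-\tfrac12\hat g_{\mu\nu}z_\mu z_\nu+\dots,$$

and $\partial_r\psi_d=M^2r\psi_{d+2}/d$.

Put $\lambda=-\omega/2$. Only the part of $\hat X$ proportional to $z_1$ times a function of $r$ contributes at the order needed, since higher harmonics average to zero. The formula for $X_0$ in eq. (3.1) holds in any dimension and gives

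$$\hat X_S=\frac{CQ^2}{12\eta}r^{4-d}z_1\Big\{-1+r^2\Big[\frac{Q^2}{40(d+2)}+\frac{M^2+Q^2/10}{2(d-6)}\Big]\Big\}. \tag{A.2}$$

The linear term of $\hat X_R$ is fixed by $j=-\omega A$, and its cubic term by the real part of the first equation in (A.1):

$$\hat X_R=z_1\Big\{\lambda+\frac{r^2}{2(d+2)}\Big[\lambda M^2+\tfrac14\lambda Q^2+\tfrac13gQ^2\Big]\Big\}. \tag{A.3}$$

Integration by parts on the sphere gives

$$\mathrm{Re}\langle\alpha^*\!\cdot\hat V\rangle=-\tfrac13Q^2\big\langle z_1(1-\tfrac15w^2)\hat X\big\rangle-\langle|\alpha|^2G\rangle,\qquad \langle|\alpha|^2\rangle=\frac{Q^2r^2}{2d}-\frac{Q^4r^4}{18d(d+2)},$$

up to higher powers of $r$. In the regular part, the terms $Q^4g$ cancel. Omitting $Q^2$ times constants, the second equation in (A.1) then yields

$$\langle\hat Y_R\rangle=\omega'\psi_d+y,\qquad y=\frac{\lambda Q^2r^4}{6d(d+2)}\Big[1+\frac{(M^2+Q^2/10)r^2}{2(d+4)}\Big]. \tag{A.4}$$

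Before averaging, $\hat Y_R=\omega'-\frac12\omega_{\mu\nu}z_\mu z_\nu+O(z^4)$.

### A.3 Terms with $\omega'$ and $\omega_{\mu\nu}$

These terms are the variation, under $G\to G+\hat Y_R$, of

$$(\partial G)^4+\tfrac12M^2G^2(\partial G)^2+\tfrac18M^4G^4.$$

The $k=2$, $j=-2$ coefficient of this expression is

$$\nu^2\,\frac{(2d+12)g_{\mu\nu}g_{\mu\nu}+4M^4g^2}{d(d+2)}+\Big(\frac34-\frac{3\nu}d\Big)M^4g^2.$$

Varying it and multiplying by $4/\nu$ gives

$$a_3=\frac{48\nu}{d^2}+\frac6\nu-\frac{24}d,\qquad a_4=\frac{16\nu(d+6)}{d(d+2)}.$$

For $k=3$, let $[\,\cdot\,]_i$ denote the coefficient of $(Mr)^{2i}$. Then

$$b_4=\frac{8\eta}\nu\Big\{-\frac{4\nu^3}d[\psi_{2-d}^3\psi_{d+2}]_2+\nu^2[\psi_{4-d}\psi_{2-d}^2\psi_d]_2-\frac\nu d[\psi_{4-d}^2\psi_{2-d}\psi_{d+2}]_1+\tfrac12[\psi_{4-d}^3\psi_d]_1\Big\}.$$

### A.4 Terms with $\omega$ and $g$

For $k=2$, the relevant part of $\langle\mathcal I\rangle$ is

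$$\frac{4(\partial_rS)^2}{r^2}\big\langle\mathrm{Re}[(z\cdot\hat V_R)^2]\big\rangle+M^2\lambda^2\Big[S^2+\frac{r^2}d(\partial_rS)^2\Big].$$

Equation (A.3) gives

$$\big\langle\mathrm{Re}[(z\cdot\hat V_R)^2]\big\rangle=\frac{r^2}d\Big\{\lambda^2+\frac{r^2}{d+2}\big[3M^2\lambda^2+\tfrac12Q^2\lambda(\lambda+2g)\big]\Big\}.$$

Hence

$$a_1=\frac{8\eta}{d(d+2)}+\frac1\nu+\frac\nu d,\qquad a_2=\frac{2\nu}{d(d+2)}.$$

For $k=3$, put $N=CQ^2r^{4-d}/(12d\eta)$. Equations (A.2) and (A.3) give, to the orders needed,

$$T_1\equiv\langle\hat X_S\hat X_R\rangle=-N\lambda r^2,\qquad T_2\equiv\mathrm{Re}\langle\hat V_S^*\cdot\hat V_R\rangle=4(d-5)N\lambda,$$

$$\begin{aligned}T_3&\equiv r^{-2}\,\mathrm{Re}\big\langle(z\cdot\hat V_S)(z\cdot\hat V_R)\big\rangle\\&=N\Big\{(d-5)\lambda+\frac{r^2}{d+2}\Big[\frac{d^2-14d+52}{d-6}M^2\lambda+\frac{3d^2-33d+94}{10(d-6)}Q^2\lambda+\frac{d-5}2Q^2g\Big]\Big\}.\end{aligned}$$

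They enter $\langle\mathcal I\rangle$ as

$$4(\partial_rS)^3\partial_ry+8(\partial_rS)^2T_3+M^2\big[S^2\partial_rS\,\partial_ry+S(\partial_rS)^2y+2S^2T_2+2(\partial_rS)^2T_1\big].$$

Extracting $f_3$ and multiplying by $8\eta/\nu$ gives

$$b_1=-\frac1{3d}\Big\{\frac{24\nu\eta(d+10)}{(d+2)(d+4)}+\frac{8\nu(d^2-14d+52)}{(d+2)(d-6)}+\frac{2\eta(d-6)}{d+2}-2\nu-\frac{8(d-3)(d-5)}\nu\Big\},$$

$$b_2=-\frac{4\nu(3d^2-34d+104)}{3d(d+2)(d+4)(d-6)},\qquad b_3=\frac{8\nu(d-5)}{3d(d+2)}.$$

Expanding these functions in $\eta$ gives the table in section 4.3.

## B A convergent form of the basketball

Let $H(r)=(16\pi^2)^3\,2\pi^2r^4\langle\mathcal I\rangle$ in four dimensions, and define

$$\omega_r=\bar\omega-\tfrac23Q^2\log(r/r_0),\qquad g_r=\bar g+2M^2\log(r/r_0).$$

Keeping the terms with $j\le-2$ in appendix A and letting $\eta\to0$ gives $H\doteq H_s+O(r^2\log^4r)$, where

$$\begin{aligned}H_s={}&-\frac{32M^2\bar\omega'}{r^4}+\frac1{r^2}\Big[2\omega_r^2+\tfrac89Q^2\omega_r+\big(8M^2g_r+\tfrac{92}3M^4\big)\bar\omega'\Big]\\&+M^2\omega_r^2+\tfrac16Q^2\omega_r(\omega_r-4g_r)+\big(3M^4g_r-\tfrac{31}3M^6\big)\bar\omega'+\tfrac{40}3\bar\Upsilon\\&-\tfrac{31}{18}M^2Q^2\omega_r-\tfrac1{18}Q^4\omega_r+\tfrac49Q^4g_r.\end{aligned}$$

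For any $\rho<\min(L,T)/2$,

$$\mathcal B=(16\pi^2)^3\int_{r>\rho}d^4z\;\mathcal I+\int_0^\rho\frac{dr}r(H-H_s)+\mathrm{Pf}\!\int_0^\rho\frac{dr}rH_s.$$

The last integral is elementary. The middle one converges once the infinite-volume value is subtracted and terms $a+bQ^2$ are projected out. At finite $T$, the projection can be made with the values at $Q=0$ and $Q=2\pi/T$.

The last two lines of $H_s$, evaluated at $r=r_0$, equal $\mu\,d\mathcal B/d\mu$. They cancel the scale dependence of the other terms in eq. (5.3).

## C Checks of finite terms

Set $M=\mu=1$ in infinite volume, and omit the LECs. Adding a regular solution of the field equation to one propagator puts that line on shell. The linear response of eq. (5.8) is then $\delta M^2\,\delta\bar\omega'+2(F_V-1)\,\delta\bar\omega$, where $\delta M^2$ and $F_V-1$ are the two-loop terms of the pion mass and form factor. All Bessel functions below have argument $r$.

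**Mass.** For $\delta\hat Y\propto2I_1/r$, the coefficient of $\delta\bar\omega'$ in $\mathcal B$ is

$$16\;\mathrm{Pf}\!\int_0^\infty\frac{dr}r\Big[-4K_2^3I_2+K_1K_2^2I_1-K_1^2K_2I_2+\tfrac12K_1^3I_1\Big].$$

By the recurrences and the Wronskian $K_1I_2+K_2I_1=1/r$, the integrand is the derivative of

$$\begin{aligned}&\big(\tfrac38-\tfrac{7r^2}{24}\big)K_1^3I_1+\big(\tfrac1r-\tfrac{7r}4\big)K_1^2K_2I_1+\big(\tfrac{7r^2}{12}-\tfrac52\big)K_1K_2^2I_1+\tfrac{7r}4K_2^3I_1\\&+\big(\tfrac12+\tfrac{7r^2}{24}\big)K_2^3I_2+\tfrac7{16}K_1^2+\big(\tfrac1r-\tfrac{7r}{24}\big)K_1K_2-\tfrac54K_2^2-\tfrac1{16}K_0^2.\end{aligned}$$

Its constant term at small $r$ is $\frac{275}{2304}$, so the coefficient is $-\frac{275}{144}$. Equation (5.8) then gives the mass constant

$$-\tfrac{61}{288}+\tfrac{275}{144}=\tfrac{163}{96},$$

in agreement with eq. (2.5).

**Charge radius.** Take $\delta\hat X=8\,\delta\lambda\,z_1I_2/r^2$. Equation (A.1) then gives $\delta\langle\hat Y\rangle=\frac13Q^2\delta\lambda\,rI_3$. At order $Q^2$, we find $\delta\mathcal B=-\frac23Q^2\delta\bar\omega\;\mathrm{Pf}\!\int_0^\infty dr\,h$, with

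$$\begin{aligned}h={}&\big(\tfrac4r+3r\big)K_1^3I_1+2K_1^2K_2I_1+\big(\tfrac{16}r+10r\big)K_1K_2^2I_1+8K_2^3I_1\\&-\big(\tfrac{16}r+3r\big)K_1^2K_2I_2-\big(\tfrac{48}{r^2}+28\big)K_1K_2^2I_2-\big(\tfrac{40}r+10r\big)K_2^3I_2.\end{aligned}$$

The combination $h+\frac{26}3rK_0^3I_0$ is the derivative of

$$\begin{aligned}&\big(36-\tfrac{208}{3r^2}-\tfrac{17r^2}3\big)K_1^3I_1+\big(\tfrac{140}r-37r\big)K_1^2K_2I_1+\big(\tfrac{34r^2}3-110\big)K_1K_2^2I_1+\big(\tfrac{98r}3-\tfrac8r\big)K_2^3I_1\\&+\big(4+\tfrac{17r^2}3\big)K_2^3I_2+5K_1^2+\big(\tfrac{18}r-\tfrac{17r}3\big)K_1K_2+\big(\tfrac8{r^2}-15\big)K_2^2-7K_0^2.\end{aligned}$$

Its constant term is $-\frac{247}{144}$. With $\int_0^\infty dr\,rK_0^3I_0=\pi^2/16$ [20], we obtain

$$\delta\mathcal B=Q^2\delta\bar\omega\,\big(\tfrac{13\pi^2}{36}-\tfrac{247}{216}\big).$$

Since $\bar\omega=-Q^2/3+O(Q^4)$, the two-loop constant in $\langle r^2\rangle_V$ is

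$$-3\Big[\tfrac{109}{432}-\tfrac5{36}-\tfrac{13\pi^2}{36}+\tfrac{247}{216}\Big]=\tfrac{13\pi^2}{12}-\tfrac{181}{48}.$$

This agrees with eq. (3.20) of ref. [17].
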